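\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,url}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{Tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
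\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[One-dimensional sheaves and Hitchin fibres]{Connectedness of moduli of one-dimensional sheaves and of Hitchin fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any complex projective scheme, the semistable sheaves with a given connected one-dimensional support cycle form a non-empty connected moduli space, provided that no multiple component of the cycle is rational. The same holds for numerically connected divisors on smooth surfaces. We also determine which points are joined by chains of rational curves.
As an application, all fibres of the Hitchin map are connected, with or without fixed determinant, in every rank and for every twisting line bundle of positive degree.
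\end{abstract}

\subjclass{14D20, 14H40, 14H60}
\keywords{One-dimensional sheaves, Compactified Jacobians, Hitchin pairs}

\maketitle

\section*{Introduction}

Moduli spaces of sheaves on singular curves entered the theory of Higgs bundles through the spectral correspondence of Hitchin \cite{Hitchin} and of Beauville, Narasimhan and Ramanan \cite{BNR}.
Let $L$ be a line bundle on a smooth projective curve $C$. A Hitchin pair $(E,\theta)$, with $\theta: E\to E\otimes L$, is the same thing as a pure one-dimensional sheaf with proper support on the total space of $L$, and fixing the characteristic polynomial of $\theta$ amounts to fixing the support of this sheaf, counted with multiplicities.
More generally, given a polarized projective scheme $X$, an effective one-cycle $\gamma$ on it and an integer $e$, Simpson's construction \cite{Simpson} provides a projective moduli space $M(\gamma,e)$ of semistable sheaves with support cycle $\gamma$ and Euler characteristic $e$. Besides the Hitchin fibres, these spaces include the compactified Jacobians of reducible and non-reduced curves.

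\smallskip

This paper deals with the problem of deciding whether $M(\gamma,e)$ is connected.
For Hitchin fibres the usual argument deduces the connectedness of all fibres from that of the general one. It needs the moduli space of pairs to be irreducible, which is known when $\deg L\geq 2g(C)-2$, under some further assumptions \cite{BGL}. In smaller degree the deformations of a stable pair can be obstructed and this argument is not available. In rank two, Nitsure \cite{Nitsure} proved that the moduli space of pairs is connected for every $L$, and Gothen and Oliveira \cite{GO} proved that the fibres with fixed determinant are connected whenever $\deg L>0$. For compactified Jacobians of non-reduced curves, Chen and Kass \cite{CK} settled the case of ribbons and Savarese \cite{Savarese} obtained partial results for primitive curves of higher multiplicity. These proofs rest on explicit descriptions of the sheaves involved, and, as far as we know, the problem has remained open in higher rank and multiplicity.

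Our main result (Theorem \ref{thm.main}) states that $M(\gamma,e)$ is non-empty and connected, for every $e$ and every polarization, if $\gamma$ has connected support and none of its multiple components is rational. There is no assumption on the singularities of $X$ or of $\gamma$. The conclusion also holds for every numerically connected divisor on a smooth surface, whereas an example shows that it can fail for other cycles with multiple rational components. Under the same hypotheses, two points of $M(\gamma,e)$ are joined by a chain of rational curves exactly when the corresponding sheaves have the same class in the Grothendieck group of the support.

The proof needs no classification of sheaves. If an unstable sheaf has maximal destabilizing subsheaf $A$ and quotient $B$, we replace it by a non-split extension in the opposite order
\[ 0\to B\to F'\to A\to 0. \]
This is the step of Langton's algorithm \cite{Langton}, and it plays the role of a descending direction in the Morse theory of Atiyah and Bott \cite{AB}. We show that such an extension always exists, and that the step can be carried out in any one-parameter family, even if all its members are unstable. In this way every path of coherent sheaves is pushed into the semistable locus.

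\smallskip

We then turn to Hitchin pairs twisted by an arbitrary vector bundle on a curve of positive genus. We prove that their moduli spaces are connected in every rank (Corollary \ref{cor.total}). Moreover, the fibre with fixed determinant over a connected spectral curve $\pi: Z\to C$ has exactly
\[ [\,H_1(C,\Z):\pi_*H_1(Z,\Z)\,] \]
connected components (Theorem \ref{thm.hitchin}). For a twisting line bundle of positive degree this index is one, so the connectedness theorem of Gothen and Oliveira holds in all ranks (Corollary \ref{cor.positive}).

\medskip

The first section fixes the notation on one-dimensional sheaves, and the second one studies the reversal of extensions in families. In the third section we state the main theorem, compare it with earlier results and give the disconnected example. Section \ref{sec.proof} contains the proof, and the last section the applications to the Hitchin map.

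\section{Semistable sheaves of dimension one} \label{sec.sheaves}
Here we collect the notions needed later; our references are \cite{HL, Simpson}.
Let $X$ be a projective scheme over $\C$ with an ample line bundle $\Oh_X(1)$. By a \emph{sheaf} on $X$ we mean a coherent sheaf whose support has dimension at most one.

\begin{definition}
The \emph{cycle} of a sheaf $F$ is $\cyc(F)=\sum_W \ell_W(F)\,W$, where $W$ runs over the integral curves in $X$ and $\ell_W(F)$ is the length of $F$ at the generic point of $W$. We write $\deg F$ for the degree of $\Oh_X(1)$ on $\cyc(F)$, so that $\chi(F(n))=n\deg F+\chi(F)$.
The \emph{slope} of $F\neq 0$ is $\mu(F)=\chi(F)/\deg F$, with $\mu(F)=+\infty$ if $F$ has finite support. The sheaf $F$ is \emph{semistable} if $\mu(G)\leq \mu(F)$ for every non-zero subsheaf $G$, and \emph{unstable} otherwise.
\end{definition}

A semistable sheaf of positive degree is \emph{pure}, i.e. it has no non-zero subsheaf with finite support.
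The slopes of the non-zero subsheaves of any $F\neq 0$ have a maximum $\mu_{\max}(F)$, and one subsheaf $A(F)$ of this slope contains all the others. It is semistable; if $F$ is not pure, it is the largest subsheaf with finite support. If $F$ is unstable, then $B(F)=F/A(F)$ is pure and non-zero, and
\begin{equation} \label{eq.hom}
\mu_{\max}(B(F))<\mu(A(F)), \qquad \Hom(A(F),B(F))=0.
\end{equation}

\begin{definition}
Let $\gamma=\sum_i m_iZ_i$ be a non-zero one-cycle, with $Z_i$ distinct integral curves and $m_i\geq 1$, let $Z=\bigcup_i Z_i$ be its support and let $e\in \Z$. We denote by $\cS(\gamma,e)$ the class of all sheaves $F$, pure or not, which are set-theoretically supported on $Z$ and have $\cyc(F)=\gamma$ and $\chi(F)=e$.
A \emph{family} in $\cS(\gamma,e)$ over a variety $T$ is a coherent sheaf $\cF$ on $X\times T$, flat over $T$, whose fibres $\cF_t$ at closed points belong to $\cS(\gamma,e)$.
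\end{definition}

By \cite[Theorem 1.21]{Simpson}, the S-equivalence classes of semistable sheaves with fixed Hilbert polynomial form a projective scheme, which is a good quotient of an open subset of a Quot scheme by a general linear group. A flat limit of sheaves in $\cS(\gamma,e)$ is again in $\cS(\gamma,e)$, so the points $[F]$ with $F\in\cS(\gamma,e)$ form a closed subset. We denote it by $M(\gamma,e)$ and give it the reduced structure.

\begin{example} \label{ex.jacobian}
Let $X=D$ be a projective curve without embedded points, possibly reducible and non-reduced, and let $\gamma=\cyc(\Oh_D)$. Then $M(\gamma,e)$ contains the stable line bundles on $D$ with Euler characteristic $e$. We call it the \emph{compactified Jacobian} of $D$ and denote it by $\overline{J}_e(D)$.
\end{example}

\begin{remark} \label{rm.K}
Let $G_0(Z)$ be the Grothendieck group of coherent sheaves on $Z$. By d\'evissage, every sheaf $F$ on $X$ supported on $Z$ has a class $\cl(F)\in G_0(Z)$, which determines $\cyc(F)$ and $\chi(F)$; S-equivalent sheaves have the same class. Let $\nu: Y=\coprod_i Y_i\to Z$ be the normalization. We use two standard facts \cite[\S\S 5 and 7]{Quillen}.
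\begin{itemize}
\item[-] The class is constant in a flat family of sheaves supported on $Z$ over an open subset of $\Aff^1$. This is homotopy invariance.
\item[-] One has $\sum_z n_z\cl(\C_z)=0$ if and only if the zero-cycle $\sum_z n_z z$ is the image under $\nu_*$ of a principal divisor on $Y$. This is the localization sequence.
\end{itemize}
\end{remark}

\section{Flips of unstable sheaves} \label{sec.flips}
In this section $\gamma$ and $e$ are fixed. We attach to every sheaf in $\cS(\gamma,e)$ a subset of $M(\gamma,e)$ and we study how it varies along a curve.

\begin{definition}
The \emph{type} of $F\in \cS(\gamma,e)$ is the pair $\tau(F)=(\mu(A),s(A))$, where $A=A(F)$ and $s(A)$ is the length of $A$ if $A$ has finite support, and $\deg A$ otherwise. Types are ordered lexicographically.
If $F$ is unstable, a \emph{flip} of $F$ is the middle term of a non-split extension of $\Oh_X$-modules
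\[ 0\to B(F)\to F'\to A(F)\to 0. \]
\end{definition}

The type of $F$ determines the Hilbert polynomial of $A(F)$. The finite values of $\mu(A(F))$ are at least $e/\deg \gamma$ and have denominator at most $\deg\gamma$, so the set of types is well ordered. The type of a semistable sheaf is smaller than that of any unstable one.

\begin{lemma} \label{lemma.type}
If $F'$ is a flip of $F\in\cS(\gamma,e)$, then $F'\in \cS(\gamma,e)$, $\cl(F')=\cl(F)$ and $\tau(F')<\tau(F)$.
\end{lemma}
\begin{proof}
Only the last assertion needs a proof. Write $A=A(F)$, $B=B(F)$, $G=A(F')$, and suppose that $\mu(G)\geq \mu(A)$. Then $G\cap B=0$. If $\mu(A)=+\infty$, this follows from the purity of $B$. Otherwise, a non-zero $G\cap B$ would have slope less than $\mu(A)$, while the image of $G$ in $A$ is zero or has slope at most $\mu(A)$, and we would get $\mu(G)<\mu(A)$.
Thus $G$ embeds in $A$, so $\mu(G)=\mu(A)$ and $s(G)\leq s(A)$. Equality would make $G\to A$ an isomorphism and split the extension.
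\end{proof}

For the rest of the section we assume that flips exist:
\begin{equation} \label{eq.star}
\Ext^1_X(A(F),B(F))\neq 0, \qquad \mbox{for every unstable } F\in \cS(\gamma,e).
\end{equation}

\begin{proposition} \label{prop.family}
Assume (\ref{eq.star}) and let $\cF$ be a family in $\cS(\gamma,e)$ over a smooth connected affine curve $T$. There is a family $\cG$ of semistable sheaves over $T$ such that, for every $t\in T$, the sheaf $\cG_t$ is obtained from $\cF_t$ by a finite, possibly empty, sequence of flips.
\end{proposition}
\begin{proof}
The numbers $\chi(A(\cF_t))\leq h^0(\cF_t)$ are bounded above, so only finitely many types occur in a family. Let $\tau$ be the largest one; we may suppose that it is the type of an unstable sheaf. By Lemma \ref{lemma.type} and induction on $\tau$, it is enough to find a family $\cG$ such that $\cG_t$ is a flip of $\cF_t$ when $\tau(\cF_t)=\tau$, and $\cG_t\cong \cF_t$ otherwise.

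Let $Q\to T$ be the relative Quot scheme of quotients of $\cF$ whose kernel has the Hilbert polynomial determined by $\tau$. If $G\subset \cF_t$ has this Hilbert polynomial, the maximality of $\tau$ gives first $\mu(G)=\mu_{\max}(\cF_t)$ and then $G=A(\cF_t)$. Hence the fibre $Q_t$ is empty if $\tau(\cF_t)<\tau$ and is one point if $\tau(\cF_t)=\tau$. This point is reduced, since its tangent space $\Hom(A(\cF_t),B(\cF_t))$ is zero. Being proper, $Q\to T$ is therefore a closed immersion. Let
\[ 0\to \cA\to \cF|_{X\times Q}\to \cB\to 0 \]
be the universal sequence; its terms are flat over $Q$.

Suppose first that $Q\neq T$, so that $Q$ is an effective divisor. As in \cite{Langton}, set $\cG=\ker(\cF\to\cB)$. It has no $\Oh_T$-torsion, so it is flat, and it agrees with $\cF$ away from $Q$. Let $t\in Q$, let $u$ be a local parameter at $t$ and let $u^k$ be a local equation of $Q$. Near $t$, the inclusions $u^k\cG\subset u^k\cF\subset \cG$ give an exact sequence
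\[ 0\to \cB\stackrel{u^k}{\longrightarrow} \cG/u^k\cG\to \cA\to 0, \]
which restricts, by the flatness of $\cA$, to an exact sequence $0\to \cB_t\to\cG_t\to\cA_t\to 0$. Suppose that the latter splits. Then there is a map $\rho:\cG\to \cB_t$ which sends $u^kf$ to the class of $f$, for all $f\in\cF$. The sheaf $\cN=\cF/\ker\rho$ is annihilated by $u^{k+1}$ and satisfies $u^k\cN=\cG/\ker\rho$ and $\cN/u^k\cN=\cB$. Moreover $u^k:\cN/u\cN\to u^k\cN$ is identified with the identity of $\cB_t$. By the local criterion of flatness, $\cN$ is flat over $\Oh_{T,t}/(u^{k+1})$. So $Q$ has multiplicity at least $k+1$ at $t$, a contradiction. Thus $\cG_t$ is a flip of $\cF_t$.

Suppose now that $Q=T$. The modules $K^i=\Ext^i_{X\times T}(\cA,\cB)$ are finitely generated over the Dedekind ring $\Oh(T)$. Since $\cA$ is flat, $\Ext^i_{X\times T}(\cA,\cB_t)=\Ext^i_X(\cA_t,\cB_t)$, and by (\ref{eq.hom}) we obtain for every $t\in T$ an exact sequence
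\[ 0\to K^1\otimes\mathfrak m_t\to K^1\to \Ext^1_X(\cA_t,\cB_t)\to K^2\otimes \mathfrak m_t\to K^2. \]
It shows that $K^1$ is torsion-free and that $K^1/\mathfrak m_tK^1$ injects into $\Ext^1_X(\cA_t,\cB_t)$. The last arrow is injective for general $t$, so $K^1\neq 0$ by (\ref{eq.star}). Therefore $K^1$ has an invertible direct summand $N$. The inclusion of $N$ is an element of $K^1\otimes N^{-1}$, that is, an extension
\[ 0\to \cB\otimes N^{-1}\to\cG\to\cA\to 0, \]
whose restriction to every fibre is non-split.
\end{proof}

\begin{definition}
For $F\in\cS(\gamma,e)$, let $R(F)\subset M(\gamma,e)$ be the set of points $[G]$, where $G$ is semistable and is obtained from $F$ by a finite sequence of flips. In particular $R(F)=\{[F]\}$ if $F$ is semistable.
\end{definition}

We say that two points of $M(\gamma,e)$ are joined by a \emph{rational chain} if they lie on a connected finite union of images of morphisms $\PP^1\to M(\gamma,e)$.

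\begin{corollary} \label{cor.R}
Assume (\ref{eq.star}).
\begin{enumerate}
\item For every family $\cF$ in $\cS(\gamma,e)$ over a smooth connected affine curve $T$, there is a morphism $\phi:T\to M(\gamma,e)$ with $\phi(t)\in R(\cF_t)$ for all $t\in T$.
\item For every $F\in \cS(\gamma,e)$, the set $R(F)$ is non-empty and any two of its points are joined by a rational chain.
\end{enumerate}
\end{corollary}
\begin{proof}
The first item restates Proposition \ref{prop.family}. We prove the second by induction on $\tau(F)$, the semistable case being clear. If $F$ is unstable, then $R(F)$ is the union of the sets $R(F')$ over the flips $F'$ of $F$, so it is non-empty. Let $x_0\in R(F_0)$ and $x_1\in R(F_1)$, where $F_0$ and $F_1$ are flips of $F$ with extension classes $\xi_0$ and $\xi_1$. The classes $(1-t)\xi_0+t\xi_1$ define a family over $\Aff^1$, and the first item gives $\phi:\Aff^1\to M(\gamma,e)$ with $\phi(j)\in R(F_j)$ for $j=0,1$. This map extends to $\PP^1$, and $\phi(j)$ is joined to $x_j$ by induction.
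\end{proof}

\section{Connectedness of the moduli spaces} \label{sec.results}
We now state our results on the spaces $M(\gamma,e)$, postponing the proof of the theorem to Section \ref{sec.proof}. Recall that an effective divisor $\gamma$ on a smooth projective surface is \emph{numerically connected} if $\alpha\cdot\beta>0$ whenever $\gamma=\alpha+\beta$ with $\alpha$ and $\beta$ effective and non-zero.

\begin{theorem} \label{thm.main}
Let $X$ be a polarized projective scheme over $\C$ and let $\gamma=\sum_i m_iZ_i$ be a non-zero effective one-cycle with connected support $Z$. Assume one of the following conditions:
\begin{itemize}
\item[(a)] every $Z_i$ with $m_i\geq 2$ has positive geometric genus;
\item[(b)] $X$ is a closed subscheme of a smooth projective surface $S$, and the divisor $\gamma\subset S$ is numerically connected and contained in $X$ as a subscheme.
\end{itemize}
Then $M(\gamma,e)$ is non-empty and connected, for every $e\in\Z$.
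Moreover, every element of $G_0(Z)$ with cycle $\gamma$ is the class of a semistable sheaf, and two points $[F],[G]\in M(\gamma,e)$ are joined by a rational chain if and only if $\cl(F)=\cl(G)$.
\end{theorem}

Condition (a) holds for all reduced cycles, and for all cycles if $X$ contains no rational curve. For the spaces of Example \ref{ex.jacobian} we obtain the following

\begin{corollary} \label{cor.jacobian}
Let $D$ be a connected polarized projective curve without embedded points. Suppose that $D$ is generically reduced along each of its rational components, or that $D$ lies on a smooth projective surface and carries a stable line bundle. Then $\overline{J}_e(D)$ is non-empty and connected, for every $e\in\Z$.
\end{corollary}
\begin{proof}
The first case is (a). In the second one, let $N$ be a stable line bundle on $D$ and let $D=\alpha+\beta$. Then $N|_\beta(-\alpha)$ is a subsheaf of $N$ and $N|_\beta$ is a quotient of it, so
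\[ \chi(N|_\beta)-\alpha\cdot\beta<\mu(N)\deg\beta<\chi(N|_\beta). \]
Hence $\alpha\cdot\beta>0$ and (b) applies.
\end{proof}

For reduced curves with planar singularities, the connectedness of fine compactified Jacobians is proved in \cite{MRV}; explicit descriptions for several classes of reducible curves are in \cite{Lopez}. Chen and Kass \cite[Theorem C]{CK} treat all ribbons, including the rational ones. For a primitive multiple curve whose conormal bundle has negative degree, Savarese \cite{Savarese} shows that the irreducible components containing stable generalized line bundles have connected union, if the multiplicity is three or if that degree is sufficiently negative; the remaining components are not considered there.
On a smooth curve, the $\Aff^1$-connectedness of the stack of bundles with fixed determinant is transferred to the semistable locus in \cite{CHC, DP}, in the former by means of Langton's theorem. In that situation semistable bundles are dense as soon as they exist, and this is not available for the sheaves in $\cS(\gamma,e)$.

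Some hypothesis on the multiple rational components is needed. For $X=\PP^1$, the space $M(2X,1)$ is empty, and the next example shows that connectedness can fail too.

\begin{example} \label{ex.disconnected}
Let $D\subset\PP^3$ be the union of a line $L_0$ and of four pairwise disjoint lines $L_1,\ldots,L_4$ meeting it. For $j\geq 1$ we have $\Hom(\Oh_{L_j}(-1),\Oh_{L_0}(-1))=0$ and $\Ext^1_D(\Oh_{L_j}(-1),\Oh_{L_0}(-1))\cong\C$. Thus a quiver representation $U$, made of four linear maps $U_j\to U_0$, defines an extension
\[ 0\to U_0\otimes\Oh_{L_0}(-1)\to I(U)\to \bigoplus_{j=1}^4 U_j\otimes \Oh_{L_j}(-1)\to 0 \]
with no cohomology. A subsheaf of $U_j\otimes \Oh_{L_j}(-1)$ has $\chi\leq 0$, with equality only if it is of the form $U'_j\otimes\Oh_{L_j}(-1)$. It follows that the subsheaves of $I(U)$ with $\chi=0$ are exactly the $I(U')$, for $U'$ a subrepresentation of $U$.

Take $U=U^1\oplus U^2$, where $U^1$ and $U^2$ are non-isomorphic configurations of four distinct lines through the origin of $\C^2$. A proper non-zero subrepresentation $U'$ of $U^k$ satisfies $\sum_{j\geq 1}\dim U'_j<2\dim U'_0$. Therefore there is no non-zero morphism between $U^1$ and $U^2$, and these are the only subrepresentations of $U$ of dimension $(2;1,1,1,1)$.

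Let $X=\Spec_D(\Oh_D\oplus I(U))$, with $I(U)^2=0$, and let $\gamma=3L_0+2(L_1+\cdots+L_4)$. Note that $H^0(\Oh_X)=\C$ and $H^1(\Oh_X)=0$. We argue as in \cite{Katz}. A semistable $F\in\cS(\gamma,1)$ has a non-zero section, whose image $\Oh_X/I'$ has $h^1=0$ and so $\chi\geq 1$. Semistability forces $F=\Oh_X/I'$. As $F$ has full support, $I'\subset I(U)$, and comparing cycles and Euler characteristics we get $I'=I(U^1)$ or $I'=I(U^2)$. Conversely, these two quotients have $H^0=\C\cdot 1$, so their proper subsheaves have no sections and they are stable. Hence $M(\gamma,1)$ consists of two points.
\end{example}

Here $\gamma\neq\cyc(\Oh_X)$. We do not know whether $\overline{J}_e(D)$ can be disconnected for a curve $D$ which carries a stable line bundle and is not covered by Corollary \ref{cor.jacobian}.

\section{Proof of Theorem \ref{thm.main}} \label{sec.proof}
We first verify that flips exist. Then we connect any two sheaves of $\cS(\gamma,e)$ without regard to stability, and we apply Corollary \ref{cor.R}.

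\begin{proposition} \label{prop.ext}
Under the hypotheses of Theorem \ref{thm.main}, condition (\ref{eq.star}) holds.
\end{proposition}
\begin{proof}
Let $F\in\cS(\gamma,e)$ be unstable and write $A=A(F)$, $B=B(F)$. The supports of $A$ and $B$ are non-empty and cover the connected curve $Z$, so they meet.

Suppose first that they meet in a finite set; this includes the case in which $A$ has finite support. Since $B$ is pure, $\mathcal{H}om(A,B)=0$, and $\Ext^1_X(A,B)$ is the sum of the modules $\Ext^1_{\Oh_{X,x}}(A_x,B_x)$ over the intersection points $x$. The least $i$ such that $\Ext^i(A_x,B_x)\neq 0$ is the maximal length of a $B_x$-regular sequence in $\Ann A_x$ \cite[Theorem 16.6]{Matsumura}. As $\Ann A_x+\Ann B_x$ is primary for the maximal ideal, this length is the depth of $B_x$, which is one. So $\Ext^1_X(A,B)\neq 0$.

From now on $A$ and $B$ are pure, and their supports have a common component $W$. In case (b), the Riemann--Roch theorem on $S$ gives
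\[ \sum_i(-1)^i\dim\Ext^i_S(A,B)=-\cyc(A)\cdot\cyc(B)<0, \]
so there is a non-split extension $0\to B\to F'\to A\to 0$ on $S$. A local equation of $\gamma=\cyc(F')$ annihilates $F'$ at the generic points of $Z$, and then everywhere, because $F'$ is pure. Thus $F'$ is an $\Oh_X$-module, as required.

In case (a), the curve $W$ has multiplicity at least two in $\gamma$, so it has positive geometric genus. Suppose that $\Ext^1_X(A,B)=0$ and let $\cH=\mathcal{H}om(A,B)$. By (\ref{eq.hom}) and the inclusion $H^1(\cH)\subset\Ext^1_X(A,B)$, we have $\chi(\cH)=0$. On the other hand $\ell_W(\cH)>0$, since there is always a non-zero map between two non-zero modules of finite length over a local ring.

Let $D\subset X$ be a closed subscheme with support $Z$ such that $F$ is an $\Oh_D$-module, and let $n\geq 1$. The map $H^1(Z,\Z/n)\to H^1(Y,\Z/n)$ is onto, because the cokernel of $\Z/n\to\nu_*\Z/n$ has finite support. Hence a connected cyclic \'etale cover of degree $n$ of the normalization of $W$ is induced by a cyclic \'etale cover of $Z$, which extends to a cover $f:D'\to D$. By construction $W'=f^{-1}(W)$ is irreducible.

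We polarize $D'$ by $f^*\Oh_X(1)$. The functor $f^*$ multiplies degrees and Euler characteristics by $n$. The subsheaves $A(f^*A)$ and $A(f^*B)$ are invariant under the Galois group, so they descend to $D$. Therefore $f^*A$ is semistable of slope $\mu(A)$, and $\mu_{\max}(f^*B)=\mu_{\max}(B)$.
Since line bundles on a curve lift to nilpotent thickenings, there is a line bundle $N$ on $D'$ of degree one on $W'$ and of degree zero on the other components. Every sheaf $G$ on $D'$ satisfies
\[ \chi(G\otimes N)=\chi(G)+\ell_{W'}(G) \qquad\mbox{and}\qquad \deg G\geq n\,\ell_{W'}(G). \]
Consequently
\[ \chi(f^*\cH\otimes N)=\ell_W(\cH)>0 \qquad\mbox{and}\qquad \mu_{\max}(f^*B\otimes N)\leq\mu_{\max}(B)+\frac{1}{n}. \]
The first relation gives a non-zero map $f^*A\to f^*B\otimes N$, and then the second one gives $\mu(A)\leq\mu_{\max}(B)+1/n$. For large $n$ this contradicts (\ref{eq.hom}).
\end{proof}

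Let $\approx$ be the equivalence relation on sheaves supported on $Z$ generated by being fibres of one flat family of such sheaves over $\Aff^1$. It is compatible with direct sums and with twists by $\Oh_X(n)$, and it preserves classes by Remark \ref{rm.K}. Scaling the extension class shows that the middle term of a short exact sequence is equivalent to the sum of the outer terms. By Corollary \ref{cor.R}, if $F\approx G$ in $\cS(\gamma,e)$, then every point of $R(F)$ is joined to every point of $R(G)$ by a rational chain.

For an effective zero-cycle $\Delta=\sum_z n_zz$ on $Z$ and a line bundle $N$ on $Y$, we set
\[ \C_\Delta=\bigoplus_z\C_z^{\oplus n_z}, \qquad P_N=\nu_*N\oplus\bigoplus_i(\nu_*\Oh_{Y_i})^{\oplus (m_i-1)}, \qquad P=P_{\Oh_Y}. \]
The next lemma is a variant of the usual proof that the stack of coherent sheaves of given rank and degree on a smooth curve is connected \cite[Proposition A.4]{Hoffmann}.

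\begin{lemma} \label{lemma.normal form}
\begin{enumerate}
\item For every $F\in\cS(\gamma,e)$ and every $n\gg 0$, there is an effective zero-cycle $\Delta$ such that $F(n)\approx P\oplus\C_\Delta$.
\item If $\Delta$ and $\Delta'$ are effective zero-cycles and $\Delta-\Delta'=\nu_*\delta$ for a divisor $\delta$ on $Y$, then $P\oplus\C_\Delta\approx P_{\Oh(\delta)}\oplus\C_{\Delta'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an effective divisor $h$ on $Y_i$, the inclusion $\Oh_{Y_i}\subset\Oh_{Y_i}(h)$ gives
\begin{equation} \label{eq.effective}
\nu_*\Oh_{Y_i}(h)\approx\nu_*\Oh_{Y_i}\oplus\C_{\nu_*h}.
\end{equation}
The sheaf $F$ has a finite filtration whose quotients are sheaves $\C_z$ or torsion-free sheaves of rank one on the curves $Z_i$, and $m_i$ of the latter live on $Z_i$. Multiplying one of them by the conductor of $Z_i$, we find in it a subsheaf of finite colength of the form $\nu_*N$, with $N\in\Pic(Y_i)$. So $F$ is equivalent to a sum of sheaves $\nu_*N$ and $\C_z$. For $n\gg0$ all the $N\otimes\nu^*\Oh_X(n)$ have a non-zero section, and (\ref{eq.effective}) proves the first item.

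For the second one, choose $k\gg0$ and an effective divisor $h$ on $Y$ such that $\Oh(h)\cong\nu^*\Oh_X(k)$ and $h+\delta\geq 0$. Since $\Delta+\nu_*h=\Delta'+\nu_*(h+\delta)$, formula (\ref{eq.effective}) gives
\[ (\nu_*\Oh_Y\oplus\C_\Delta)(k)\approx\nu_*\Oh_Y\oplus\C_{\Delta+\nu_*h}\approx(\nu_*\Oh(\delta)\oplus\C_{\Delta'})(k). \]
It remains to twist back and to add the other summands of $P$.
\end{proof}

Let $J=\prod_i\Pic^0(Y_i)$. We state the next step in a form which will also serve for fixed determinants.

\begin{lemma} \label{lemma.path}
Let $F,G\in\cS(\gamma,e)$ be semistable, with $F(n)\approx P\oplus\C_\Delta$ and $G(n)\approx P\oplus\C_{\Delta'}$. Suppose that $\Delta-\Delta'=\nu_*\delta$, where $\Oh(\delta)$ lies in an abelian subvariety $J'\subset J$. Then $[F]$ and $[G]$ lie in a connected subset of $M(\gamma,e)$, each point of which has class
\[ \cl\big((P_N\oplus\C_{\Delta'})(-n)\big), \qquad \mbox{for some } N\in J'. \]
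If $\delta$ is principal, they are joined by a rational chain.
\end{lemma}
\begin{proof}
Put $G_N=(P_N\oplus\C_{\Delta'})(-n)$. By Lemma \ref{lemma.normal form}, $F\approx G_{\Oh(\delta)}$ and $G\approx G_{\Oh_Y}$, which proves the last assertion. In general, choose a smooth connected affine curve $T$ with a morphism $t\mapsto N_t$ to $J'$ whose image contains $\Oh_Y$ and $\Oh(\delta)$. A Poincar\'e bundle makes the $G_{N_t}$ into a family in $\cS(\gamma,e)$, and Corollary \ref{cor.R} gives $\phi:T\to M(\gamma,e)$ with $\phi(t)\in R(G_{N_t})$. Both $[F]$ and $[G]$ are joined to $\phi(T)$ by rational chains. The assertion on classes follows from Lemma \ref{lemma.type} and from Lemma \ref{lemma.converse} below.
\end{proof}

\begin{lemma} \label{lemma.converse}
The class is constant along every morphism $\psi:\PP^1\to M(\gamma,e)$.
\end{lemma}
\begin{proof}
Consider the fibre, over the point $\Spec\C(t)\to M(\gamma,e)$ defined by $\psi$, of the quotient map in Simpson's construction. Its unique closed geometric orbit is defined over $\C(t)$, and it is a homogeneous space under a connected linear group. By the theorems of Steinberg and Springer, such a space has a rational point over any perfect field of dimension at most one \cite[III, \S 2.4]{Serre}. Hence $\psi$ is induced, on a dense open subset of $\PP^1$, by a family of semistable sheaves.

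Any two points of $\PP^1$ lie in a copy of $\Aff^1$. After shrinking its base, we extend the family to a flat family $\cF$ over this $\Aff^1$. The morphism $\phi$ of Corollary \ref{cor.R} agrees with $\psi$ generically, hence on all of $\Aff^1$. So $\psi(t)$ has class $\cl(\cF_t)$, which is independent of $t$ by Remark \ref{rm.K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{prop.ext}, the results of Section \ref{sec.flips} apply. An element of $G_0(Z)$ with cycle $\gamma$ differs from $\cl(P)$ by the class of a zero-cycle $\nu_*\delta$, so it equals $\cl(P_{\Oh(\delta)})$. By Lemma \ref{lemma.type} and Corollary \ref{cor.R}, it is also the class of a semistable sheaf. As $\deg\delta$ is arbitrary, $M(\gamma,e)\neq\emptyset$ for every $e$.

Let $F,G\in\cS(\gamma,e)$ be semistable, and write $F(n)\approx P\oplus\C_\Delta$ and $G(n)\approx P\oplus\C_{\Delta'}$. The zero-cycle $\Delta-\Delta'$ has degree zero. Since $Z$ is connected, it is a sum of differences of two points on the same irreducible component, so $\Delta-\Delta'=\nu_*\delta$ with $\Oh(\delta)\in J$. By Lemma \ref{lemma.path}, $M(\gamma,e)$ is connected.

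If $\cl(F)=\cl(G)$, then $\cl(\C_\Delta)=\cl(\C_{\Delta'})$. By Remark \ref{rm.K} we can take $\delta$ principal, and $[F]$ and $[G]$ are joined by a rational chain. The converse is Lemma \ref{lemma.converse}.
\end{proof}

\section{The fibres of the Hitchin map} \label{sec.hitchin}
In this last section we apply Theorem \ref{thm.main} to Hitchin pairs, and we count the connected components of the fibres with fixed determinant. Let $C$ be a smooth connected projective curve of genus $g$ and let $V$ be a vector bundle on it.

\begin{definition}
A \emph{Hitchin pair} twisted by $V$ is a vector bundle $E$ on $C$ with a map $\theta:E\to E\otimes V$ such that $\theta\wedge\theta=0$. It is \emph{semistable} if no non-zero $\theta$-invariant subsheaf has larger slope than $E$. We denote by $\cM(r,d)$ the moduli space of semistable pairs of rank $r$ and degree $d$ and, for $\Lambda\in\Pic^d(C)$, by $\cM(r,\Lambda)$ the locus where $\det E\cong\Lambda$. The \emph{Hitchin map} is
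\[ H:\cM(r,d)\to\bigoplus_{k=1}^rH^0(C,\Sym^kV), \qquad H(E,\theta)=\big(\tr(\theta^k)\big)_{1\leq k\leq r}. \]
\end{definition}

Let $\pi:\Tot(V)\to C$ be the total space of $V$ and let $X$ be its projective completion. We polarize $X$ by a line bundle whose restriction to $\Tot(V)$ is pulled back from $C$. The functor $\pi_*$ identifies pure sheaves on $X$ supported in $\Tot(V)$ with Hitchin pairs, and subsheaves with invariant subsheaves \cite{BNR, GGN}. It respects semistability, so $\cM(r,d)$ is an open subset of one of Simpson's moduli spaces for $X$.

A \emph{spectral cycle} of rank $r$ is an effective one-cycle $\gamma$ on $X$, supported in $\Tot(V)$ and of degree $r$ over $C$. Over a general point $x\in C$ it cuts out $r$ vectors $v_1,\ldots,v_r\in V_x$. For any pair with cycle $\gamma$ they are the joint eigenvalues of $\theta_x$, so $\tr(\theta^k_x)=\sum_iv_i^k$. These traces, for $k\leq r$, form a point $a(\gamma)$ of the target of $H$ which depends only on $\gamma$. Conversely, by Newton's identities, $a(\gamma)$ determines the polynomial $\prod_i(T-v_i)\in\Sym(V_x)[T]$, and hence $\gamma$. Therefore, as sets,
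\[ H^{-1}(a(\gamma))=M(\gamma,e), \qquad e=d+r(1-g). \]
If $V=L$ is a line bundle, every point of the target is of the form $a(\gamma)$. In this case a spectral cycle of rank $r$ is the divisor of a section of $\pi^*L^r$ on $\Tot(L)$, so two spectral cycles $\alpha$ and $\beta$, of ranks $r_\alpha$ and $r_\beta$, satisfy
\begin{equation} \label{eq.intersection}
\alpha\cdot\beta=r_\alpha r_\beta\deg L.
\end{equation}

\begin{theorem} \label{thm.hitchin}
Suppose that $g\geq1$, or that $V$ is a line bundle of positive degree. Let $\gamma$ be a spectral cycle of rank $r$ with connected support $Z$. Then, for every $d$, the fibre $H^{-1}(a(\gamma))\subset\cM(r,d)$ is non-empty and connected. For every $\Lambda\in\Pic^d(C)$, the number of connected components of $H^{-1}(a(\gamma))\cap\cM(r,\Lambda)$ is the order of the group
\[ \Gamma=H_1(C,\Z)/\pi_*H_1(Z,\Z). \]
\end{theorem}
\begin{proof}
Every component of $Z$ is finite over $C$. So $\Gamma$ is finite, and condition (a) of Theorem \ref{thm.main} holds if $g\geq 1$. If $V$ is a line bundle of positive degree, condition (b) holds by (\ref{eq.intersection}). This proves the first assertion.

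Let $p:C'\to C$ be the connected Galois \'etale cover with group $\Gamma$. The map $Z\to C$ lifts to $C'$, and the lifting extends uniquely to the infinitesimal neighbourhoods of $Z$ in $X$. Pushing forward along it, we write the bundle of a pair with cycle $\gamma$ as $E=p_*E'$, where $E'$ has degree $d$ and rank $r'=r/|\Gamma|$. This works in families, so $\det E'$ defines a morphism $M(\gamma,e)\to\Pic^d(C')$. It is onto, because tensoring with $N\in\Pic^0(C')$ preserves semistability and multiplies $\det E'$ by $N^{r'}$. Moreover
\[ \det E\cong\Nm_p(\det E')\otimes(\det p_*\Oh_{C'})^{r'}. \]
The fibres of $\Nm_p:\Pic^d(C')\to\Pic^d(C)$ have $|\Gamma|$ connected components, since $H_1(C',\Z)\to H_1(C,\Z)$ has cokernel $\Gamma$. Hence the locus with determinant $\Lambda$ has at least $|\Gamma|$ components.

For the opposite inequality, let $F_0,\ldots,F_{|\Gamma|}\in\cS(\gamma,e)$ be semistable sheaves with $\det\pi_*F_j\cong\Lambda$. We show that two of them lie in the same component of this locus. By Lemma \ref{lemma.normal form}, $F_j(n)\approx P\oplus\C_{\Delta_j}$ for a common $n$. The determinant of the direct image of a sheaf depends only on its class, so the divisors $\pi_*\Delta_j$ on $C$ are linearly equivalent.

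Let $q=\pi\circ\nu:Y\to C$. As $Z$ is connected, there are singular one-chains $\sigma_j$ on $Y$ with $\nu_*\partial\sigma_j=\Delta_j-\Delta_0$. By Abel's theorem there are $\lambda_j\in H_1(C,\Z)$ such that
\[ \int_{\sigma_j}q^*\omega=\int_{\lambda_j}\omega, \qquad\mbox{for all }\omega\in H^0(C,K_C). \]
For some $j\neq k$, the classes $\lambda_j$ and $\lambda_k$ agree in $\Gamma$. Every class in $H_1(Z,\Z)$ is represented by $\nu_*\rho$, for a one-chain $\rho$ on $Y$ with $\nu_*\partial\rho=0$. Choose $\rho$ so that $q_*\rho$ represents $\lambda_j-\lambda_k$, and set $\sigma=\sigma_j-\sigma_k-\rho$ and $\delta=\partial\sigma$. Then $\nu_*\delta=\Delta_j-\Delta_k$, and $\Oh(\delta)$ is the image in
\[ J=H^0(Y,K_Y)^*/H_1(Y,\Z) \]
of the functional $\int_\sigma$, which vanishes on $q^*H^0(C,K_C)$. Thus $\Oh(\delta)$ belongs to the identity component $J'$ of the kernel of $\Nm_q:J\to\Pic^0(C)$.
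For $N\in J'$ we have $\det\pi_*P_N\cong\det\pi_*P\otimes\Nm_q(N)\cong\det\pi_*P$. So the determinant is constant on the connected set through $[F_j]$ and $[F_k]$ given by Lemma \ref{lemma.path}.
\end{proof}

\begin{corollary} \label{cor.positive}
Let $V=L$ be a line bundle of positive degree on a curve of any genus. For every $r$, $d$ and $\Lambda$, all fibres of the Hitchin map on $\cM(r,d)$ and on $\cM(r,\Lambda)$ are non-empty and connected.
\end{corollary}
\begin{proof}
By (\ref{eq.intersection}), every spectral cycle $\gamma$ has connected support. If $\Gamma\neq0$, the pullback of $\gamma$ to $\Tot(p^*L)$ would be a spectral cycle over $C'$ supported on $|\Gamma|$ disjoint copies of $Z$. This contradicts (\ref{eq.intersection}) for $p^*L$.
\end{proof}

The condition $\tr\theta=0$ only restricts the target of $H$, so for $r=2$ and fixed determinant we recover the connectedness theorem of Gothen and Oliveira \cite{GO}. They also point out the case of arbitrary rank when $(r,d)=1$, $\deg L\geq 2g-2$ and $L^r\not\cong K_C^r$. For $C=\PP^1$ the result is in \cite{Rayan}. The count in Theorem \ref{thm.hitchin} should be compared with that of Hausel and Pauly \cite{HP} for the Prym variety of a spectral curve, which can be disconnected even when $\deg L>0$.

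Finally we extend to all ranks, and to all twisting bundles, Nitsure's theorem \cite[Theorem 7.5]{Nitsure} on the whole moduli space.

\begin{corollary} \label{cor.total}
Let $g\geq 1$ and let $V$ be any vector bundle on $C$.
\begin{enumerate}
\item Let $\gamma$ be a spectral cycle of rank $r$, whose connected components have ranks $r_1,\ldots,r_s$. The fibre $H^{-1}(a(\gamma))\subset\cM(r,d)$ is non-empty if and only if $r$ divides $dr_j$ for every $j$, and in this case it is connected.
\item The spaces $\cM(r,d)$ and $\cM(r,\Lambda)$ are connected, and so are the loci in them where $\tr\theta=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\gamma_1,\ldots,\gamma_s$ be the connected components of $\gamma$. A sheaf with cycle $\gamma$ is semistable if and only if it is a direct sum of semistable sheaves of equal slope with cycles $\gamma_j$. This requires the numbers $er_j/r$, or equivalently the $dr_j/r$, to be integers. When they are, the fibre is the image of $\prod_jM(\gamma_j,er_j/r)$, which is non-empty and connected by Theorem \ref{thm.main}.

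Let now $(E,\theta)$ be semistable. The pairs $(E,t\theta)$, with $t\in\Aff^1$, form a flat family of sheaves on $X$, semistable for $t\neq0$. By Langton's theorem \cite[Theorem 2.B.1]{HL}, this family has a subsheaf which agrees with it for $t\neq 0$ and has semistable fibre at $t=0$. This fibre is supported on the zero section. We obtain a morphism $\Aff^1\to\cM(r,d)$ which joins $(E,\theta)$ to $H^{-1}(0)$, has constant determinant and preserves the condition $\tr\theta=0$. By Theorem \ref{thm.hitchin}, applied with $Z$ equal to the zero section, both $H^{-1}(0)$ and $H^{-1}(0)\cap\cM(r,\Lambda)$ are connected.
\end{proof}

\end{document}
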